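\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\St{\operatorname{St}}
\def\End{\operatorname{End}}
\def\Ind{\operatorname{Ind}}
\def\Irr{\operatorname{Irr}}
\def\Cusp{\operatorname{Cusp}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\BC{\mathbb C}
\def\pF{\mathfrak p_F}
\def\Pp{\mathscr P}
\def\CC{\mathcal C}
\def\CE{\mathcal E}
\def\CEE{\mathcal E\!\mathcal E}
\def\CG{\mathcal G}
\def\tHH{\tilde{\mathfrak H}}
\def\sd{\mathsf{sd}}
\def\se{\mathsf e}
\def\bT{\boldsymbol\Theta}
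\def\La{\Lambda}

\begin{document}

\title[The Ramification Theorem via twisted characters]
{The Ramification Theorem for symplectic groups via twisted characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symplectic group over a $p$-adic field, with $p$ odd. The
Ramification Theorem of Blondel, Henniart and Stevens matches the
endo-parameter of a cuspidal representation of $G$ with the restriction of its
Langlands parameter to wild inertia. We give a short proof which needs no Hecke
algebra parameters and no representation theory of finite reductive groups. The
twisted general linear group contains an element of order four whose connected
centralizer is $G$. Averaging Arthur's character identity over a coset of a
pro-$p$ group through this element turns a twisted trace into a sum of
multiplicities in an $L$-packet, and the theorem follows because that sum is
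positive.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Let $F$ be a nonarchimedean local field of odd residual characteristic $p$, with
Weil group $W_F$ and wild inertia group $\Pp_F$, and let $G=\Sp_{2N}(F)$, with
$N\ge1$. When $F$ has characteristic zero, a cuspidal representation $\pi$ of
$G$ can be looked at in two ways. Arthur \cite{A} gives it a discrete Langlands
parameter $\phi:W_F\times\SL_2(\BC)\to\SO_{2N+1}(\BC)$; we write
$\Phi^{\mathsf{cusp}}(G)$ for the set of parameters which occur. Stevens
\cite{S1,S2} finds inside it a skew semisimple character $\theta$ of a compact
open pro-$p$ subgroup. The Ramification Theorem compares $\theta$ with
$\phi_{|\Pp_F}$.

\subsection{}
The simple components of $\theta$ have endo-classes in the sense of \cite{BH1}.
Their formal sum, with suitable multiplicities, is the \emph{endo-parameter} of
$\theta$; it belongs to the set $\CEE^\sd_{2N}(F)$ of self-dual endo-parameters
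of degree $2N$. On the other side, $\phi_{|\Pp_F}$ belongs to the set
$\Psi^\sd_{2N+1}(F)$ of $(2N+1)$-dimensional representations of $\Pp_F$ which
are sums of self-dual $W_F$-orbits of irreducible representations. Our purpose
is to reprove the following result of Blondel, Henniart and Stevens
\cite[7.6~Theorem]{BHS}.

\begin{Theorem}[\ref{p:main}~Theorem]
Let $F$ have characteristic zero. The endo-parameter of $\theta$ depends only on
$\pi$, and exactly one bijection $\CEE^\sd_{2N}(F)\to\Psi^\sd_{2N+1}(F)$ makes
the following square of surjections commute:
\[
\xymatrix{
\Cusp(G)\ar@{->>}[r]\ar@{->>}[d]&\Phi^{\mathsf{cusp}}(G)\ar@{->>}[d]\\
\CEE^\sd_{2N}(F)\ar[r]^-{\sim}&\Psi^\sd_{2N+1}(F)
}
\]
\end{Theorem}

In terms of the Bushnell--Henniart bijection $\bT\mapsto[\gamma(\bT)]$ between
endo-classes and orbits \cite{BH2}, the map is
$\sum m_{\bT}\bT\mapsto1\oplus\bigoplus m_{\bT}[\gamma(\bT^2)]$.

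\subsection{}
The proof in \cite{BHS}, the only one we know of, goes through reducibility of
parabolic induction. M\oe glin's results express $\phi$ through reducibility
points, and the covers of \cite{MS} express these through parameters of Hecke
algebras. One must then compare beta-extensions and the signature characters
relating them, reduce to simple characters, and compute with Lusztig's
classification for finite classical groups until the dimension $2N+1$ is
reached. That route also determines the Jordan blocks of $\pi$ up to unramified
twists. We do not recover this finer information. Our point is that the
Ramification Theorem can be had without it.

\subsection{}
We work directly with the character identity which defines the transfer
$\tilde\pi_\phi$ to $\GL_{2N+1}(F)$ of the $L$-packet $\Pi_\phi$. The twisted
group is the space of nondegenerate bilinear forms in $2N+1$ variables. Let $\xi$
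be the element given by the sum of the symplectic form and the form $xy$ on a
line. It has order four, its centralizer is $G\times\{\pm1\}$, and a norm of
$g\xi$ is $-g^2$, for generic $g\in G$. These facts lead to the following
formula.

\begin{Theorem}[\ref{p:mult}~Theorem]
Let $F$ have characteristic zero and let $\phi$ be a tempered parameter. If $K$
is a compact open pro-$p$ subgroup of $\GL_{2N+1}(F)$ and $\chi$ is a character
of $K$, both stable under $\xi$, then
\[
\tr\bigl(\xi\mid\tilde\pi_\phi^{\,\chi^2}\bigr)
=\pm\sum_{\pi\in\Pi_\phi}\dim\pi^{\chi|K\cap G}.
\]
\end{Theorem}

Take for $\chi$ a semisimple character extending $\theta$. The right side is
non-zero, so $\tilde\pi_\phi$ contains $\chi^2$, and we can read off its
endo-parameter. The square in the Ramification Theorem is thus the square in
$-g^2$, and the extra trivial representation is the extra line.

\subsection{}
The closest precedent for this argument is the work of Ganapathy--Varma \cite{GV}
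and Oi \cite{O1}, who use the twisted character identity to compare depths. Oi
computes the descent of Moy--Prasad subgroups at the pinned involution. For
unitary groups this gives an endoscopic transfer for all odd $p$. In our case the
pinned involution has connected centralizer $\SO_{2N+1}$ rather than $G$, and the
comparison in those papers goes through character expansions and needs $p$ large.
Descending at $\xi$ removes this difficulty. Descent at semisimple elements is
itself a standard tool in twisted endoscopy \cite{W1}, and our averaging lemma is
the coprime conjugacy argument familiar from the Glauberman correspondence
\cite{Gl}, which Bushnell and Henniart apply to types in \cite{BH3}.

No result of \cite{BHS} is assumed. For the surjectivity assertions, in Sections
\ref{s:galois} and \ref{s:ram}, we do borrow ideas from that paper, which are
credited where they occur. What we quote is the theory of semisimple characters,
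the theory for general linear groups, and three properties of $L$-packets:
Arthur's identity, the constancy of the central character, and M\oe glin's
criterion for the existence of a cuspidal member.

\subsection*{A remark on characteristic}
We need characteristic zero only where $L$-packets of $G$ appear. In particular,
as in \cite{BHS}, the bijection $\CEE^\sd_{2N}(F)\to\Psi^\sd_{2N+1}(F)$ is
obtained in every characteristic.

\subsection*{Structure of the paper}
Section \ref{s:ss} collects what we need about endo-parameters. In Section
\ref{s:transfer} we state the multiplicity formula and an extension property of
semisimple characters, and deduce the endo-parameter of the transfer. The two
statements are proved in Sections \ref{s:descent} and \ref{s:line}. Section
\ref{s:galois} constructs parameters with a prescribed restriction to $\Pp_F$,
and Section \ref{s:ram} assembles the theorem.

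\section*{Notation}

We write $\pF$ for the maximal ideal in the ring of integers of $F$, and fix an
additive character $\psi_F$ of conductor $\pF$. Representations are smooth and
complex, and cuspidal ones are irreducible. If $\chi$ is a character of a compact
open subgroup, then $\pi^\chi$ is the $\chi$-isotypic subspace of $\pi$, and
$\pi$ \emph{contains} $\chi$ if $\pi^\chi\neq0$. Haar measures on compact groups
have mass one. The $k$-dimensional irreducible algebraic representation of
$\SL_2(\BC)$ is $\St_k$.

\section{Semisimple characters and endo-parameters}\label{s:ss}

This section consists of recollections from \cite{BH1,BK,S1}. The inductive
definition of semisimple characters is left until paragraph \ref{p:def}, where it
is used.

\subsection{}\label{p:strata}
Let $V$ be a finite-dimensional $F$-vector space. A lattice sequence $\La$ in $V$
defines a filtration $\mathfrak a_k(\La)$ of $\End_F(V)$, and groups
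$\tilde P_k(\La)=1+\mathfrak a_k(\La)$ for $k\ge1$. A stratum $[\La,n,m,\beta]$
is \emph{semisimple} if it is the direct sum of a null stratum on a subspace
$V^0$ and simple strata $[\La^i,n_i,m,\beta^i]$ on subspaces $V^1,\dots,V^l$, and
no sum of two of these blocks is equivalent to a simple or null stratum. We allow
$V^0=0$, in which case it is not counted as a block, and we allow $\beta=0$.

A semisimple stratum $[\La,n,0,\beta]$ determines a compact open pro-$p$ subgroup
$\tilde H^1(\beta,\La)$ of $\GL_F(V)$ and a set $\CC(\La,0,\beta)$ of its
characters, the \emph{semisimple characters}. Such a character $\tilde\theta$
restricts to a simple character $\tilde\theta_i$ in each $\GL_F(V^i)$, trivial
for $i=0$. Let $\bT_i$ be the endo-class of $\tilde\theta_i$, so that $\bT_0$ is
the trivial endo-class, of degree one.

An \emph{endo-parameter of degree $d$} is a formal sum $\sum m_{\bT}\bT$ of
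endo-classes, with integers $m_{\bT}\ge0$, such that $\sum m_{\bT}\deg\bT=d$. The
endo-parameter of $\tilde\theta$ is
\[
\se(\tilde\theta)=\sum_{i=0}^l\frac{\dim_FV^i}{\deg\bT_i}\,\bT_i .
\]

\subsection{}\label{p:skew}
From now on $V$ has dimension $2N$ and carries a symplectic form $h$, and
$G=\Sp_F(V)$. Let $x\mapsto\bar x$ be the adjoint map and put
$\sigma(g)=\bar g^{-1}$. A semisimple stratum is \emph{skew} if
$\bar\beta=-\beta$, the $V^i$ are mutually orthogonal, and $\La$ is self-dual. We
normalize self-duality by
\[
\{v\in V\mid h(v,\La(k))\subseteq\pF\}=\La(1-k).
\]
A \emph{skew semisimple character} is the restriction $\theta$ to
$H^1(\beta,\La)=\tilde H^1(\beta,\La)\cap G$ of a $\sigma$-fixed
$\tilde\theta\in\CC(\La,0,\beta)$, for a skew stratum. This $\tilde\theta$ is
determined by $\theta$, and we put $\se(\theta)=\se(\tilde\theta)$. Every
cuspidal representation of $G$ contains a skew semisimple character
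\cite[Theorem~7.14]{S2}.

An endo-class is \emph{self-dual} if it is that of a $\sigma$-fixed simple
character, for some symplectic space. The endo-parameters of degree $2N$
supported on self-dual endo-classes form the set $\CEE^\sd_{2N}(F)$, which
contains $\se(\theta)$.

Since $p$ is odd, $\tilde H^1(2\beta,\La)=\tilde H^1(\beta,\La)$ and squaring is
a bijection $\CC(\La,0,\beta)\to\CC(\La,0,2\beta)$. This bijection and its
inverse respect intertwining, transfer and $\sigma$-invariance. Hence there is a
permutation $\bT\mapsto\bT^2$ of the endo-classes which preserves degrees and
self-duality and fixes $\bT_0$. We extend it additively to endo-parameters, as
$\mathfrak t\mapsto\mathfrak t^2$.

\subsection{}\label{p:GL}
A cuspidal representation $\rho$ of $\GL_d(F)$ has an endo-class $\bT(\rho)$,
that of any simple character it contains. If $\tilde\pi$ is an irreducible
representation of $\GL_d(F)$ with cuspidal support $\rho_1,\dots,\rho_k$, where
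$\rho_j$ is a representation of $\GL_{d_j}(F)$, put
\[
\se(\tilde\pi)=\sum_{j=1}^k\frac{d_j}{\deg\bT(\rho_j)}\,\bT(\rho_j).
\]
We use the following known fact about general linear groups.

\begin{Theorem}
If an irreducible representation $\tilde\pi$ of $\GL_d(F)$ contains a semisimple
character $\chi$, then $\se(\tilde\pi)=\se(\chi)$.
\end{Theorem}

This is recorded in \cite[Theorem~1.1]{HKSS}, as the compatibility of
endo-parameters with parabolic induction. It combines two earlier results:
$\tilde\pi$ contains one semisimple character built from simple characters in the
$\rho_j$ \cite[\S7]{D}, and semisimple characters which intertwine have the same
endo-parameter \cite[Theorem~12.9]{KSS}.

\section{Multiplicities and transfer}\label{s:transfer}

Here we state the two results on which the proof rests, and combine them.

\subsection{}\label{p:xi}
Put $X=V\oplus F$ and $\CG=\GL_F(X)$. We view $\GL_F(V)$ as the subgroup of $\CG$
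which preserves $V$ and fixes the line $F$ pointwise. Give $X$ the bilinear form
\[
b(v+a,v'+a')=h(v,v')+aa',
\]
and extend $x\mapsto\bar x$ to an anti-automorphism of $\End_F(X)$ by
$b(xu,u')=b(u,\bar xu')$. Choose a basis adapted to $V\oplus F$, let $Q$ be the
Gram matrix of $b$, and let $\mathsf t$ be the involution
$g\mapsto{}^tg^{-1}$ of $\CG$. In $\CG^+=\CG\rtimes\langle\mathsf t\rangle$ we
consider the element $\xi=Q^{-1}\mathsf t$. It satisfies
\[
\xi g\xi^{-1}=\bar g^{-1}\quad(g\in\CG),\qquad
\xi^2=Q^{-1}\,{}^tQ=\diag(-1_V,1).
\]
So $\xi$ has order four and acts on $\GL_F(V)$ as $\sigma$. An element of $\CG$
commuting with $\xi$ commutes with $\xi^2$, so preserves $V$ and $F$. The
centralizer of $\xi$ in $\CG$ is therefore $G\times\{\pm1\}$, and
\begin{equation}\label{e:square}
(g\xi)^2=\diag(-g^2,1)\qquad(g\in G).
\end{equation}

\subsection{}\label{p:mult}
Suppose $F$ has characteristic zero. Let $\phi$ be a tempered Langlands parameter
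for $G$, with $L$-packet $\Pi_\phi$. Its \emph{transfer} is the irreducible
representation $\tilde\pi_\phi$ of $\CG$ whose parameter is $\phi$, viewed in
$\GL_{2N+1}(\BC)$. Being self-dual, $\tilde\pi_\phi$ has two extensions to
$\CG^+$; we fix one.

\begin{Theorem}
Let $K$ be a compact open pro-$p$ subgroup of $\CG$ normalized by $\xi$, and let
$\chi$ be a character of $K$ fixed by $\xi$. Then, with a sign independent of $K$
and $\chi$,
\[
\tr\bigl(\xi\mid\tilde\pi_\phi^{\,\chi^2}\bigr)
=\pm\sum_{\pi\in\Pi_\phi}\dim\pi^{\chi|K\cap G}.
\]
\end{Theorem}

The proof is in Section \ref{s:descent}.

\subsection{}\label{p:ext}
Let $[\La,n,0,\beta]$ be a skew semisimple stratum in $\End_F(V)$, and let $e$ be
the period of $\La$. We put
\[
\La_X(k)=\La(k)\oplus\pF^{\lceil k/e\rceil},\qquad\beta_X=\beta\oplus0 .
\]

\begin{Proposition}
The stratum $[\La_X,n,0,\beta_X]$ is semisimple, with blocks $V^0\oplus F$,
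$V^1,\dots,V^l$. The group $K=\tilde H^1(\beta_X,\La_X)$ is normalized by $\xi$
and meets $\GL_F(V)$ in $\tilde H^1(\beta,\La)$. Each $\sigma$-fixed
$\tilde\theta\in\CC(\La,0,\beta)$ extends to a $\xi$-fixed
$\chi\in\CC(\La_X,0,\beta_X)$.
\end{Proposition}

The proof, in Section \ref{s:line}, is an induction on the definition.

\subsection{}\label{p:transfer}
Granting these two statements, we obtain the endo-parameter of the transfer. For
cuspidal representations this is \cite[2.8~Theorem]{BHS}.

\begin{Theorem}
Suppose $F$ has characteristic zero. Let $\pi$ be an irreducible tempered
representation of $G$ with parameter $\phi$, and suppose that $\pi$ contains a
skew semisimple character $\theta$. Then
\[
\se(\tilde\pi_\phi)=\se(\theta)^2+\bT_0 .
\]
In particular, $\se(\theta)$ depends only on the $L$-packet of $\pi$.
\end{Theorem}

\begin{proof}
Let $\tilde\theta$ be the $\sigma$-fixed lift of $\theta$ and take $(K,\chi)$
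from \ref{p:ext}~Proposition. Then $K\cap G=H^1(\beta,\La)$ and $\chi$ restricts
to $\theta$ there. The sum in \ref{p:mult}~Theorem has non-negative terms, and
the term of $\pi$ is positive. Hence $\tilde\pi_\phi$ contains $\chi^2$.

Now $\chi^2$ is a semisimple character for $[\La_X,n,0,2\beta_X]$. Its simple
components are the $\tilde\theta_i^2$, for $i\ge1$, and the trivial character on
the block $V^0\oplus F$. So $\se(\chi^2)=\se(\theta)^2+\bT_0$, and
\ref{p:GL}~Theorem gives the formula. The last assertion holds because squaring
is injective.
\end{proof}

\section{Descent of the twisted character}\label{s:descent}

In this section $F$ has characteristic zero and we prove \ref{p:mult}~Theorem.

\subsection{}\label{p:arthur}
We first state the two facts about $\Pi_\phi$ that are needed. The characters
$\tr\pi$ and $\tr\tilde\pi_\phi$ are locally integrable functions on $G$ and
$\CG^+$, invariant under conjugation and locally constant on the regular sets
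(see \cite{Cl} for the disconnected group). We write $D_G(y)$ and $D(\delta)$ for
the Weyl discriminants of regular semisimple elements $y\in G$ and
$\delta\in\CG\mathsf t$; each is the absolute value of the determinant of
$1-\Ad$ on the Lie algebra modulo the centralizer.

If $\delta^2$ has $2N+1$ distinct eigenvalues then $\delta$ is strongly regular.
An element $y\in G$ is a \emph{norm} of such a $\delta$ when the eigenvalues of
$\delta^2$ are those of $y$ together with $1$. The norms of $\delta$ form a
single stable class, and the transfer factor for $(\CG\mathsf t,G)$, with the
discriminant term removed, is identically one \cite[\S1.10]{W2}. Arthur's
identity \cite[Theorems~1.5.1 and~2.2.1]{A}, written in terms of functions as in
\cite[\S4]{O2}, therefore says that
\begin{equation}\label{e:arthur}
D(\delta)^{1/2}\tr\tilde\pi_\phi(\delta)
=\epsilon\,D_G(y)^{1/2}\sum_{\pi\in\Pi_\phi}\tr\pi(y)
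\end{equation}
whenever $y$ is a norm of $\delta$. Here $\epsilon=\pm1$ depends only on the
chosen extension of $\tilde\pi_\phi$.

The second fact is that all members of $\Pi_\phi$ have the same central character
\cite[Proposition~6.27]{X}. We write $\omega$ for its value at $-1$.

\subsection{}\label{p:point}
Near $\xi$ the discriminants cancel.

\begin{Lemma}
Let $g$ belong to a compact pro-$p$ subgroup of $G$ and suppose that $g^2$ has
distinct eigenvalues. Then
\[
\tr\tilde\pi_\phi(g\xi)=\epsilon\omega\sum_{\pi\in\Pi_\phi}\tr\pi(g^2).
\]
\end{Lemma}

\begin{proof}
The symplectic matrix $-g^2$ has distinct eigenvalues, so $1$ is not one of them.
By \eqref{e:square}, the identity \eqref{e:arthur} applies with $\delta=g\xi$ and
$y=-g^2$. Since $\tr\pi(-g^2)=\omega\tr\pi(g^2)$, it remains to check that
$D(g\xi)=D_G(-g^2)$.

The fixed space of $\Ad\xi$ in $\End_F(X)$ is the Lie algebra of $G$. Its
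complement $(1-\Ad\xi)\End_F(X)$ is stable under $\Ad g$. An eigenvalue $\lambda$
of $\Ad(g\xi)$ on the complement is the product of a principal unit and a fourth
root of unity other than $1$. As $p$ is odd, $|1-\lambda|=1$, so
$D(g\xi)=D_G(g)$. Moreover $\alpha(g)$ is a principal unit for each root
$\alpha$, so $|1-\alpha(g)^2|=|1-\alpha(g)|$ and $D_G(-g^2)=D_G(g)$.
\end{proof}

\subsection{}\label{p:avg}
The next lemma is pure group theory.

\begin{Lemma}
Let $K$ be a pro-$p$ group on which an element $\xi$ of order four acts, and let
$C$ be the centralizer of $\xi$ in $K$. If $f$ is an integrable function on the
coset $K\xi$ of $K\rtimes\langle\xi\rangle$, invariant under conjugation by $K$,
then $c\mapsto f(c\xi)$ is integrable on $C$ and
\[
\int_Kf(k\xi)\,dk=\int_Cf(c\xi)\,dc .
\]
\end{Lemma}

\begin{proof}
It suffices to show that the map
\[
K\times C\to K\xi,\qquad(k,c)\mapsto kc\xi k^{-1},
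\]
sends the Haar measure to the invariant measure of mass one.

Suppose first that $K$ is finite and that $kc\xi k^{-1}=k'c'\xi k'^{-1}$. Raise
both sides to the power $|K|^2$, which is congruent to $1$ modulo $4$. We get
$k\xi k^{-1}=k'\xi k'^{-1}$, so $k'=kz$ with $z\in C$, and then $c'=z^{-1}cz$.
Conversely, each $z\in C$ gives a point of the same fibre. Every non-empty fibre
thus has $|C|$ elements, and by counting no fibre is empty.

In general, let $\varphi$ be a locally constant function on $K\xi$. It is
invariant under translation by some $\xi$-stable open normal subgroup $U_0$ of
$K$. For another such subgroup $U\subseteq U_0$, let $C_U$ be the inverse image
in $K$ of the centralizer of $\xi$ in $K/U$. The finite case gives
\[
\int_K\varphi(k\xi)\,dk=\int_K\int_{C_U}\varphi(kc\xi k^{-1})\,dc\,dk .
\]
The compact groups $C_U$ decrease to $C$, so $C_U\subseteq CU_0$ for small $U$.
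Then $C_U$ and $C$ have the same image in $K/U_0$, and we may replace $C_U$ by
$C$ in the integral.
\end{proof}

\subsection{}
We can now prove \ref{p:mult}~Theorem. Since $K$ is pro-$p$, the centralizer of
$\xi$ in $K$ is $C=K\cap G$. Since $\chi$ is fixed by $\xi$, the function
$k\xi\mapsto\chi(k)$ is invariant under conjugation by $K$. Almost every $g\in C$
satisfies the hypothesis of \ref{p:point}~Lemma. Applying \ref{p:avg}~Lemma and
then \ref{p:point}~Lemma, we find
\begin{align*}
\tr\bigl(\xi\mid\tilde\pi_\phi^{\,\chi^2}\bigr)
&=\int_K\tr\tilde\pi_\phi(k\xi)\,\chi(k)^{-2}\,dk\\
&=\int_C\tr\tilde\pi_\phi(g\xi)\,\chi(g)^{-2}\,dg\\
&=\epsilon\omega\sum_{\pi\in\Pi_\phi}\int_C\tr\pi(g^2)\,\chi(g^2)^{-1}\,dg .
\end{align*}
Squaring permutes every finite quotient of $C$, so it preserves the Haar measure.
The last integral is therefore
\[
\int_C\tr\pi(g)\,\chi(g)^{-1}\,dg=\dim\pi^{\chi|C},
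\]
which proves the theorem. \qed

\section{Adding a line}\label{s:line}

In this section we prove \ref{p:ext}~Proposition.

\subsection{}\label{p:def}
We recall from \cite[\S3]{S1} the construction of the lattices
$\tHH^{m+1}(\beta,\La)\subseteq\mathfrak a_{m+1}(\La)$, the groups
$\tilde H^{m+1}(\beta,\La)=1+\tHH^{m+1}(\beta,\La)$ and their sets of characters
$\CC(\La,m,\beta)$, for $m\ge0$. If $\beta=0$, the lattice is
$\mathfrak a_{m+1}(\La)$ and the only character is the trivial one.

Otherwise, let $r$ be the least integer such that $[\La,n,r,\beta]$ is not
semisimple, and put $s=\lfloor r/2\rfloor$. That stratum is equivalent to a
semisimple stratum $[\La,n,r,\beta']$ in which $\beta'$ preserves each $V^i$, and
which can be taken skew if $[\La,n,0,\beta]$ is skew. Either $\beta'=0$ or the
integer $r$ attached to $\beta'$ is larger, so we may argue by induction from
$\beta'$ to $\beta$. Write $\mathfrak b_k(\beta)$ for the centralizer of $\beta$
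in $\mathfrak a_k(\La)$, and $\psi_c(1+x)=\psi_F(\tr cx)$. Then the following
hold, for any choice of $\beta'$.
\begin{itemize}
\item[(a)] If $m\ge s$, then $\tHH^{m+1}(\beta,\La)=\tHH^{m+1}(\beta',\La)$ and
$\CC(\La,m,\beta)=\psi_{\beta-\beta'}\,\CC(\La,m,\beta')$.
\item[(b)] If $m<s$, then
$\tHH^{m+1}(\beta,\La)=\mathfrak b_{m+1}(\beta)+\tHH^{s+1}(\beta,\La)$. A
character lies in $\CC(\La,m,\beta)$ if and only if its restriction to
$\tilde H^{s+1}(\beta,\La)$ lies in $\CC(\La,s,\beta)$, its restriction to the
block $V^i$ is a simple character for $\beta^i$ when $i\ge1$, and its restriction
to the block $V^0$ is trivial.
\item[(c)] For every $m$, the lattice $\tHH^{m+1}(\beta,\La)$ contains
$\mathfrak b_{m+1}(\beta)$. The characters in $\CC(\La,m,\beta)$ are normalized
by $1+\mathfrak b_1(\beta)$ and are trivial on $\tilde P_{m+1}(\La^0)$.
\end{itemize}

\subsection{}
Consider the sum of a simple stratum and a null stratum on non-zero spaces. Its
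characteristic polynomial has both zero and non-zero roots, so it is never
equivalent to a simple or null stratum. It follows that, for each $m$, the
stratum $[\La_X,n,m,\beta_X]$ is semisimple if and only if $[\La,n,m,\beta]$ is,
its null block being $V^0\oplus F$. The same applies to $\beta'$. Hence $\beta_X$
has the same integer $r$ as $\beta$, and we may use $\beta'_X=\beta'\oplus0$ in
the construction for $\beta_X$. We take $\beta'$ skew.

Since $1-\lceil k/e\rceil=\lceil(1-k)/e\rceil$, the left and right duals of
$\La_X(k)$ for the form $b$ both equal $\La_X(1-k)$. So $x\mapsto\bar x$
preserves each $\mathfrak a_k(\La_X)$. It also preserves the trace and changes
the signs of $\beta_X$ and $\beta'_X$. In particular $\xi$ fixes the character
$\psi_{\beta_X-\beta'_X}$ of $\tilde P_{s+1}(\La_X)$, and its restriction
$\psi_{\beta-\beta'}$ is fixed by $\sigma$.

The projection $\mathbf e$ of $X$ onto $V$ lies in $\mathfrak a_0(\La_X)$ and
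commutes with $\beta_X$. So $\mathfrak b_k(\beta_X)$ is stable under
$x\mapsto\bar x$ and $x\mapsto\mathbf ex\mathbf e$, and its image under the
second map is $\mathfrak b_k(\beta)$. By (a), (b) and induction,
$\tHH^{m+1}(\beta_X,\La_X)$ is stable under both maps, with image
$\tHH^{m+1}(\beta,\La)$ under the second. Thus $\tilde H^{m+1}(\beta_X,\La_X)$ is
normalized by $\xi$ and meets $\GL_F(V)$ in $\tilde H^{m+1}(\beta,\La)$.

\subsection{}
It remains to extend characters. We show, for all $m\ge0$, that a $\sigma$-fixed
$\tilde\theta\in\CC(\La,m,\beta)$ extends to a $\xi$-fixed
$\chi\in\CC(\La_X,m,\beta_X)$. This is clear for $\beta=0$, so assume it for
$\beta'$.

If $m\ge s$, extend $\tilde\theta\psi_{\beta-\beta'}^{-1}$ by the inductive
hypothesis and multiply by $\psi_{\beta_X-\beta'_X}$. By (a), the result is the
required $\chi$.

If $m<s$, the previous case extends the restriction of $\tilde\theta$ to
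$\tilde H^{s+1}(\beta,\La)$ to a $\xi$-fixed $\chi'\in\CC(\La_X,s,\beta_X)$. By
(b), the group $\tilde H^{m+1}(\beta_X,\La_X)$ is the product of
$\tilde H^{s+1}(\beta_X,\La_X)$ and
\[
Z=1+\mathfrak b_{m+1}(\beta_X)=\tilde P_{m+1}(\La_X^0)\times Z',
\]
where $\La^0_X=\La_X\cap(V^0\oplus F)$ and $Z'$ is the product of the factors on
the blocks $V^1,\dots,V^l$. Note that $Z'\subseteq\tilde H^{m+1}(\beta,\La)$. Let
$\chi''$ be the character of $Z$ which is trivial on the first factor and equal
to $\tilde\theta$ on $Z'$; it is fixed by $\xi$.

The domains of $\chi'$ and $\chi''$ meet in $1+\mathfrak b_{s+1}(\beta_X)$. There
the two characters agree: both are trivial on the null block, by (c), and both
equal $\tilde\theta$ on the other blocks. Since $Z$ normalizes $\chi'$, they
combine to give a character $\chi$ of $\tilde H^{m+1}(\beta_X,\La_X)$. This is
fixed by $\xi$ and extends $\tilde\theta$, and it is semisimple by (b). The case
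$m=0$ completes the proof of \ref{p:ext}~Proposition. \qed

\section{Parameters with given wild restriction}\label{s:galois}

We turn to the Galois side. We identify the $W_F$-orbit $[\gamma]$ of an
irreducible representation $\gamma$ of $\Pp_F$ with the direct sum of its
members, and write $\Psi_d^\sd(F)$ for the set of classes of $d$-dimensional sums
of self-dual orbits. As $p$ is odd, a non-trivial $\gamma$ is never self-dual.
Hence non-trivial self-dual orbits have even dimension, and the trivial
representation has odd multiplicity in every element of $\Psi^\sd_{2N+1}(F)$.

\subsection{}\label{p:four}
The following statement appears in \cite[7.7]{BHS}, where it is derived from a
construction of self-dual cuspidal representations. We argue directly, with the
normalization of $\Gamma$ used in \cite[6.5]{BHS}.

\begin{Lemma}
A non-trivial self-dual orbit $[\gamma]$ is the restriction of four pairwise
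inequivalent irreducible representations of $W_F$, of which two are orthogonal
and two are symplectic.
\end{Lemma}

\begin{proof}
Let $W_L$ and $W_{L_0}$ be the stabilizers of $\gamma$ and of
$\{\gamma,\gamma^\vee\}$. Then $L/L_0$ is quadratic; choose
$w\in W_{L_0}\setminus W_L$. The representation $\gamma$ extends to a
representation $\Gamma$ of $W_L$, and the tame characters of $L^\times$ permute
the extensions simply transitively \cite[1.3~Proposition]{BH3}. Since
$\dim\gamma$ is a power of $p$, we can twist so that $\det\Gamma$ has $p$-power
order. Then ${}^w\Gamma^\vee\simeq\Gamma\otimes\mu$, where $\mu$ is tame of
$p$-power order and hence unramified. Twisting $\Gamma$ by an unramified square
root of $\mu$, we arrange that ${}^w\Gamma^\vee\simeq\Gamma$. Thus $\Gamma$ is
conjugate-dual for $L/L_0$, with some sign.

We use three properties of this sign \cite[\S3]{GGP}. It is multiplicative in
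tensor products. A character $\alpha$ of $L^\times$ is conjugate-dual of sign
$+1$ if $\alpha_{|L_0^\times}=1$, and of sign $-1$ if $\alpha_{|L_0^\times}$ is
the quadratic character $\omega_{L/L_0}$. Finally, inducing to $W_{L_0}$ gives an
orthogonal representation from sign $+1$ and a symplectic one from sign $-1$.

Now $\omega_{L/L_0}$ is tame and $L_0^\times(1+\mathfrak p_L)\ne L^\times$, so
there are at least two tame characters $\alpha$ of each sign. By Clifford theory,
the representations $\Ind_{W_L}^{W_F}(\Gamma\otimes\alpha)$ are irreducible and
pairwise inequivalent, and they restrict to $[\gamma]$. Induction from $W_{L_0}$
to $W_F$ preserves orthogonal and symplectic structures, so each type occurs at
least twice.
\end{proof}

\subsection{}\label{p:surj}
A parameter for $G$ is \emph{discrete} if it is a sum of inequivalent irreducible
orthogonal representations $\tau\otimes\St_k$ of $W_F\times\SL_2(\BC)$, of total
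dimension $2N+1$ and with trivial determinant. Each $\tau$ is then self-dual and
restricts to a multiple of a single orbit, so the restriction of the parameter to
$\Pp_F$ lies in $\Psi^\sd_{2N+1}(F)$. The parameter is \emph{without holes} if,
along with any summand $\tau\otimes\St_k$ with $k>2$, it has the summand
$\tau\otimes\St_{k-2}$.

\begin{Proposition}
Every element of $\Psi^\sd_{2N+1}(F)$ is the restriction of a discrete parameter
without holes.
\end{Proposition}

\begin{proof}
We use sums of four squares, following \cite[7.7]{BHS}. For an integer $a\ge0$,
let $R(a)$ be the sum of the $\St_k$ with $0<k<a$ and $a-k$ odd. It has dimension
$\lfloor a^2/4\rfloor$.

Suppose a non-trivial orbit $[\gamma]$ has multiplicity $m$. Write
$4m+2=a_1^2+a_2^2+a_3^2+a_4^2$. Exactly two of the $a_i$ are even, say $a_1$ and
$a_2$. Take $\tau_1,\tau_2$ orthogonal and $\tau_3,\tau_4$ symplectic from
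\ref{p:four}~Lemma. Then $\bigoplus_i\tau_i\otimes R(a_i)$ is a sum of
inequivalent orthogonal irreducibles, and it restricts to $m[\gamma]$. Let
$\phi'$ be the sum of these representations over the non-trivial orbits.

There are four characters of $W_F$ with trivial square. They are tame and their
product is trivial. Number them $\omega_1,\dots,\omega_4$ so that
$\omega_1=\det\phi'$. The multiplicity of the trivial orbit is odd, so can be
written $b_1^2+b_2^2+b_3^2+b_4^2$ with $b_1$ of the opposite parity to
$b_2,b_3,b_4$. Then $\phi''=\bigoplus_i\omega_i\otimes R(2b_i)$ has dimension
$\sum b_i^2$ and determinant $\prod\omega_i^{b_i}=\omega_1$. The parameter
$\phi'\oplus\phi''$ has the required properties.
\end{proof}

\section{The Ramification Theorem}\label{s:ram}

It remains to translate \ref{p:transfer}~Theorem into the language of wild
inertia.

\subsection{}\label{p:BH}
By \cite[8.2~Theorem]{BH2} and \cite[\S6]{BH3}, there is a bijection
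$\bT\mapsto[\gamma(\bT)]$ from endo-classes to orbits, with
$\dim[\gamma(\bT)]=\deg\bT$, such that the Langlands parameter of a cuspidal
representation $\rho$ of $\GL_d(F)$ restricts on $\Pp_F$ to a multiple of
$[\gamma(\bT(\rho))]$. It sends $\bT_0$ to the trivial representation. We extend
it additively to endo-parameters. The Langlands correspondence respects cuspidal
support, so the parameter $\phi$ of any irreducible representation $\tilde\pi$ of
$\GL_d(F)$ satisfies
\begin{equation}\label{e:wild}
\phi_{|\Pp_F}\simeq[\gamma(\se(\tilde\pi))].
\end{equation}

\subsection{}\label{p:sd}
We check that the two notions of self-duality agree. The second half of the proof
is as in \cite[7.2]{BHS}.

\begin{Proposition}
An endo-class $\bT$ is self-dual if and only if the orbit $[\gamma(\bT)]$ is.
\end{Proposition}

\begin{proof}
Let $\tilde\theta$ be a $\sigma$-fixed simple character of endo-class $\bT$. Let
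$\tilde\pi$ be an irreducible quotient of the representation of the general
linear group compactly induced from $\tilde\theta$. Both $\tilde\pi$ and
$\tilde\pi\circ\sigma$ contain $\tilde\theta$, and
$\tilde\pi\circ\sigma\simeq\tilde\pi^\vee$ by \cite[Theorem~2]{GK}. By
\ref{p:GL}~Theorem and \eqref{e:wild}, the parameter of $\tilde\pi$ and its dual
both restrict to multiples of $[\gamma(\bT)]$. So this orbit is self-dual.

Conversely, suppose that $[\gamma(\bT)]$ is self-dual; we may assume it is
non-trivial. By \ref{p:four}~Lemma there is a self-dual cuspidal representation
of some $\GL_d(F)$ with endo-class $\bT$. Blondel \cite[2.2~Corollary]{Bl} shows
that such a representation contains a simple character with a $\sigma$-fixed
transfer to $\GL_{2d}(F)$. Thus $\bT$ is self-dual.
\end{proof}

\subsection{}\label{p:main}
When $F$ has characteristic zero, the parameter of a cuspidal representation of
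$G$ is discrete \cite[Theorem~1.5.1]{A}. By M\oe glin \cite[Theorem~1.5.1]{Mo},
the packet of a discrete parameter has a cuspidal member if and only if the
parameter is without holes. These parameters therefore make up
$\Phi^{\mathsf{cusp}}(G)$.

\begin{Theorem}
The map $\mathfrak t\mapsto1\oplus[\gamma(\mathfrak t^2)]$ is a bijection from
$\CEE^\sd_{2N}(F)$ to $\Psi^\sd_{2N+1}(F)$. Suppose that $F$ has characteristic
zero. For $\pi\in\Cusp(G)$, the endo-parameter $\se_G(\pi)$ of a skew semisimple
character contained in $\pi$ depends only on $\pi$, and the bijection above is
the only map for which the square
\[
\xymatrix{
\Cusp(G)\ar@{->>}[r]\ar@{->>}[d]_{\se_G}&
\Phi^{\mathsf{cusp}}(G)\ar@{->>}[d]^{\phi\mapsto\phi_{|\Pp_F}}\\
\CEE^\sd_{2N}(F)\ar[r]^-{\sim}&\Psi^\sd_{2N+1}(F)
}
\]
commutes. All four arrows are surjective.
\end{Theorem}

\begin{proof}
Squaring permutes $\CEE^\sd_{2N}(F)$, and \ref{p:sd}~Proposition identifies this
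set with $\Psi^\sd_{2N}(F)$. Adding the trivial representation is a bijection
from there to $\Psi^\sd_{2N+1}(F)$, since every element of the latter contains
it. This proves the first assertion.

Let $\pi$ be cuspidal, with parameter $\phi$. By \ref{p:transfer}~Theorem,
$\se_G(\pi)$ is well defined and $\se(\tilde\pi_\phi)=\se_G(\pi)^2+\bT_0$. By
\eqref{e:wild},
\[
\phi_{|\Pp_F}\simeq1\oplus[\gamma(\se_G(\pi)^2)],
\]
so the square commutes. The top arrow is surjective by definition, and the right
one by \ref{p:surj}~Proposition and M\oe glin's criterion. As the bottom arrow is
bijective, $\se_G$ is surjective too, and this gives the uniqueness.
\end{proof}

\begin{thebibliography}{HKSS}

\bibitem[A]{A} J. Arthur, \emph{The endoscopic classification of representations:
orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[Bl]{Bl} C. Blondel, \emph{$\Sp(2N)$-covers for self-contragredient
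supercuspidal representations of $\GL(N)$}, Ann. Sci. \'Ecole Norm. Sup. 37
(2004), 533--558.

\bibitem[BHS]{BHS} C. Blondel, G. Henniart and S. Stevens, \emph{Jordan blocks of
cuspidal representations of symplectic groups}, Algebra Number Theory 12 (2018),
2327--2386. Paragraph numbers refer to arXiv:1704.03545 (April 2017).

\bibitem[BH1]{BH1} C. J. Bushnell and G. Henniart, \emph{Local tame lifting for
$\GL(N)$. I: Simple characters}, Publ. Math. IH\'ES 83 (1996), 105--233.

\bibitem[BH2]{BH2} C. J. Bushnell and G. Henniart, \emph{Local tame lifting for
$\GL(n)$. IV: Simple characters and base change}, Proc. London Math. Soc. 87
(2003), 337--362.

\bibitem[BH3]{BH3} C. J. Bushnell and G. Henniart, \emph{To an effective local
Langlands correspondence}, Mem. Amer. Math. Soc. 231 (2014), no.~1087.

\bibitem[BK]{BK} C. J. Bushnell and P. C. Kutzko, \emph{The admissible dual of
$\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, 1993.

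\bibitem[Cl]{Cl} L. Clozel, \emph{Characters of non-connected, reductive $p$-adic
groups}, Canad. J. Math. 39 (1987), 149--167.

\bibitem[D]{D} J.-F. Dat, \emph{Finitude pour les repr\'esentations lisses de
groupes $p$-adiques}, J. Inst. Math. Jussieu 8 (2009), 261--333.

\bibitem[GGP]{GGP} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local
root numbers, central critical $L$-values, and restriction problems in the
representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.

\bibitem[GV]{GV} R. Ganapathy and S. Varma, \emph{On the local Langlands
correspondence for split classical groups over local function fields}, J. Inst.
Math. Jussieu 16 (2017), 987--1074.

\bibitem[GK]{GK} I. M. Gelfand and D. A. Kazhdan, \emph{Representations of the
group $\GL(n,K)$ where $K$ is a local field}, in Lie groups and their
representations (Budapest, 1971), Halsted, 1975, 95--118.

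\bibitem[Gl]{Gl} G. Glauberman, \emph{Correspondences of characters for
relatively prime operator groups}, Canad. J. Math. 20 (1968), 1465--1488.

\bibitem[HKSS]{HKSS} D. Helm, R. Kurinczuk, D. Skodlerack and S. Stevens,
\emph{Block decompositions for $p$-adic classical groups and their inner forms},
arXiv:2405.13713.

\bibitem[KSS]{KSS} R. Kurinczuk, D. Skodlerack and S. Stevens,
\emph{Endo-parameters for $p$-adic classical groups}, Invent. Math. 223 (2021),
597--723.

\bibitem[MS]{MS} M. Miyauchi and S. Stevens, \emph{Semisimple types for $p$-adic
classical groups}, Math. Ann. 358 (2014), 257--288.

\bibitem[Mo]{Mo} C. M\oe glin, \emph{Multiplicit\'e 1 dans les paquets d'Arthur
aux places $p$-adiques}, in On certain $L$-functions, Clay Math. Proc. 13, 2011,
333--374.

\bibitem[O1]{O1} M. Oi, \emph{Depth preserving property of the local Langlands
correspondence for quasi-split classical groups in a large residual
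characteristic}, arXiv:1804.10901.

\bibitem[O2]{O2} M. Oi, \emph{Simple supercuspidal $L$-packets of quasi-split
classical groups}, Mem. Amer. Math. Soc. 297 (2024); arXiv:1805.01400.

\bibitem[S1]{S1} S. Stevens, \emph{Semisimple characters for $p$-adic classical
groups}, Duke Math. J. 127 (2005), 123--173.

\bibitem[S2]{S2} S. Stevens, \emph{The supercuspidal representations of $p$-adic
classical groups}, Invent. Math. 172 (2008), 289--352.

\bibitem[W1]{W1} J.-L. Waldspurger, \emph{L'endoscopie tordue n'est pas si
tordue}, Mem. Amer. Math. Soc. 194 (2008), no.~908.

\bibitem[W2]{W2} J.-L. Waldspurger, \emph{Les facteurs de transfert pour les
groupes classiques: un formulaire}, Manuscripta Math. 133 (2010), 41--82.

\bibitem[X]{X} B. Xu, \emph{On a lifting problem of $L$-packets}, Compos. Math.
152 (2016), 1800--1850.

\end{thebibliography}

\end{document}
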